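\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}
\def\cT{{\mathcal T}}
\def\tX{\widetilde{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Alb}{Alb}

\title[Fano fibrations of dominated varieties]{Fano fibrations of varieties dominated by a variety with an int-amplified endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

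\begin{document}

\begin{abstract}
Let $X$ be a projective variety of klt type which is the image of a normal projective variety with an int-amplified endomorphism. We show that a quasi-\'etale cover of $X$ is of Fano type over its Albanese variety. This extends a theorem of Yoshikawa, in which the endomorphism acts on $X$ itself. The cover can be chosen canonically, and we give the optimal bound for its degree. We also show that, on a $\Q$-factorial klt variety, an expanding rational self-map which extracts no divisor has a regular iterate. Hence the theorem holds for such maps as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a normal complex projective variety. A surjective endomorphism $f$ of $Y$ is \emph{int-amplified} when $f^*H-H$ is ample for some ample divisor $H$. Power maps of toric varieties and multiplication maps of abelian varieties are the basic examples. Building on work of Meng \cite{Men20} and Meng--Zhang \cite{MZ20}, Yoshikawa obtained the following structure theorem.

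\begin{thm}[{\cite[Theorem 1.3]{Yos21}}]\label{yos}
If a $\Q$-factorial klt projective variety $X$ has an int-amplified endomorphism, then some quasi-\'etale cover of $X$ is of Fano type over its Albanese variety.
\end{thm}

Later, Yoshikawa \cite{Yos26} showed that every normal projective variety with such an endomorphism is of Calabi--Yau type. Jiang and Luo \cite{JL26} showed that the Albanese fibers in Theorem \ref{yos} are toric if $X$ is smooth and the endomorphism is Galois. In these results the endomorphism acts on the variety under study.

A parallel line of work concerns \emph{images} of the basic examples. Smooth images of abelian varieties were described in \cite{HM01,DHP08}, and images of toric varieties are studied in \cite{OW02,Tot25}. An endomorphism rarely descends to an image, so the equivariant minimal model program (MMP) is not available there. This leads to the following question.

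\begin{question}\label{question}
Does Theorem \ref{yos} hold if the endomorphism acts only on a variety which maps onto $X$? Does it hold if the endomorphism is only a rational map?
\end{question}

Our main theorem answers the first part. It imposes no condition on the singularities of $Y$ beyond normality, and no compatibility between the endomorphism and the map to $X$.

\begin{thm}[Theorem \ref{main'}]\label{main}
Let $X$ be a projective variety of klt type. Suppose that there is a surjective morphism $Y\to X$, where $Y$ is a normal projective variety with an int-amplified endomorphism. Then $X$ has a quasi-\'etale cover $\mu\colon\tX\to X$ whose Albanese morphism $\tX\to A$ is a fiber space, with $\tX$ of Fano type over $A$.
\end{thm}

\begin{cor}[Corollary \ref{cor'}]\label{cor}
Such a variety $X$ is of Fano type if its smooth locus has finite \'etale fundamental group. This applies in particular when $X$ is smooth and rationally connected.
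\end{cor}

The second part of Question \ref{question} has a negative answer for arbitrary rational maps: consider the map induced by multiplication by $2$ on a Kummer K3 surface. It becomes true once the map extracts no divisor. We call such maps \emph{pseudo-endomorphisms} (Definition \ref{def:pseudo}).

\begin{thm}[Theorem \ref{reg'}]\label{reg}
Let $f$ be a pseudo-endomorphism of a $\Q$-factorial klt projective variety $Y$, and suppose that all eigenvalues of $f^*$ on $N^1(Y)$ have modulus greater than one. Then an iterate of $f$ is an int-amplified endomorphism. In particular, Theorem \ref{main} applies to $Y$ and to all its images of klt type.
\end{thm}

We outline the proof of Theorem \ref{main}. Let $f$ be the endomorphism of $Y$ and let $\pi\colon Y\to X$ be the morphism. Call a prime divisor on $X$ \emph{critical} if some $\pi\circ f^m$ is ramified over it. Critical divisors can be put in the support of an almost log Calabi--Yau boundary on $X$. So it suffices to show that, on a suitable cover, an effective combination of critical divisors is ample over the Albanese variety.

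For this we use Yoshikawa's MMP of canonical bundle formula type, which produces rational fibrations $\phi\colon X\dashrightarrow(Z,\Delta_Z)$. We need to know that $-(K_Z+\Delta_Z)$ is a limit of effective divisors whose pull-backs to $X$ are critical. In \cite{Yos21} the corresponding information comes from the endomorphism induced on $Z$. Here there is none, and the fibrations $\phi\circ\pi\circ f^m$ of $Y$ can be pairwise different. The main new point is that their conormal sheaves nevertheless have bounded determinants (Proposition \ref{key}). To see this, we push the fibration \emph{forward} by $f$. In that direction boundedness follows from the ramification formula, and a Noetherian argument transfers it to the pull-backs. The same forward boundedness is the key to Theorem \ref{reg}.

The cover can be chosen canonically, in the manner of the Albanese closure of Nakayama--Zhang \cite{NZ10}. Let $\gamma(g)$ be the largest order of a finite group of origin-preserving automorphisms of a $g$-dimensional abelian variety. For instance $\gamma(0)=1$ and $\gamma(1)=6$, and $\gamma(g)\leq|\mathrm{GL}_{2g}(\mathbb Z/3)|$ by Minkowski's lemma.

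\begin{thm}[Theorem \ref{main'}, Example \ref{sharp}]\label{canonical}
Among the covers in Theorem \ref{main} there is a smallest one. It is Galois of degree at most $\gamma(\dim A)$, and this bound is attained for every value of $\dim A$. Every surjective endomorphism of $X$ lifts to this cover.
\end{thm}

The last assertion removes the passage to an iterate from \cite[Theorem 1.5]{Yos21}. The strongest statement one could hope for is that, after a further cover, the fibers in Theorem \ref{main} are toric. That would contain both \cite[Question 1.2]{Yos21} and the conjecture of \cite{OW02} on smooth images of projective toric varieties. We do not prove it.

\vspace{10pt}
\noindent{\bf Notation and Terminology.}
We work over $\C$, and varieties are normal and projective. Divisors are $\Q$-Weil divisors, and a \emph{prime} is a prime divisor.
\begin{itemize}
\item A \emph{fiber space} is a surjective morphism with connected fibers. A \emph{quasi-\'etale cover} is a finite surjective morphism which is \'etale in codimension one.
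\item A \emph{birational contraction} is a birational map whose inverse contracts no divisor. A \emph{rational contraction} is a composite of finitely many birational contractions and surjective morphisms. We regard the factorization as part of the data.
\item Let $K\subset K(Y)$ be a subfield containing $\C$. A prime $E$ on $Y$ is \emph{vertical} over $K$ if $\ord_E$ is nontrivial on $K$, and \emph{horizontal} otherwise. If $K=K(Z)$ and $\ord_E|_{K(Z)}=e\ord_G$ for a prime $G$ on $Z$, then $E$ \emph{dominates $G$ with multiplicity $e$}.
\item Algebraic equivalence is denoted by $\approx$, and $B(Y)$ is the $\Q$-vector space of divisors modulo $\approx$. It is finite-dimensional, being a quotient of the same space for a resolution. Proper push-forward, push-forward by birational contractions and intersection with Cartier divisors respect $\approx$; see \cite[\S 10.3]{Ful98}.
\item We fix a very ample divisor $L$ on $Y$ and put $\deg D=D\cdot L^{\dim Y-1}$. We write $D\preceq D'$ if $D'-D$ is $\Q$-linearly equivalent to an effective divisor. We write $D_m\to0$ if $-\epsilon_mL\preceq D_m\preceq\epsilon_mL$ for rational numbers $\epsilon_m$ tending to $0$. A finite linear projection onto a projective space shows that
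\begin{equation}\label{proj}
D\preceq(\deg D)L\quad\text{for every effective divisor }D.
\end{equation}
For integral $D$ this holds with ordinary linear equivalence.
\end{itemize}

\section{Preliminaries}

\subsection{Varieties of Fano type and Calabi--Yau type}
A variety $X$ is \emph{of klt type} if $(X,\Gamma)$ is klt for some $\Gamma\geq0$. Given a morphism $X\to A$, it is \emph{of Fano type over $A$} if, in addition, $-(K_X+\Gamma)$ can be taken ample over $A$. This property is preserved by birational contractions over $A$ \cite[Proposition 2.4]{Yos21}. A variety $Y$ is \emph{of Calabi--Yau type} if there is an lc pair $(Y,D)$ with $D\geq0$ and $K_Y+D\sim_\Q0$.

We use the following standard facts. A variety $X$ of klt type has a small $\Q$-factorialization \cite{BCHM10}, and its quasi-\'etale covers are of klt type. It has rational singularities. Hence rational maps from $X$ to abelian varieties are morphisms, and $q(X):=h^1(\cO_X)=\dim\Alb(X)$. Varieties of Fano type are rationally connected \cite{HM07}. A klt pair with $K_X+\Delta\equiv0$ has $K_X+\Delta\sim_\Q0$ \cite[Theorem 4.2]{Amb05}.

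We need the canonical bundle formula in the following form.

\begin{thm}[{\cite[Theorem 3.6]{FG14}}]\label{cbf}
Let $Y$ be of Calabi--Yau type and let $Y\to V_0$ be a fiber space. There are arbitrarily high resolutions $V\to V_0$ on which
\[
K_V+B_V+M_V\sim_\Q0,
\]
where $M_V$ is nef and the discriminant $B_V$ has simple normal crossing support and coefficients at most one.
\end{thm}

By the definition of the discriminant, $\ord_GB_V\geq1-1/e$ whenever a prime on $Y$ dominates $G$ with multiplicity $e$.

\subsection{Int-amplified endomorphisms and pseudo-endomorphisms}

\begin{thm}\label{known}
Let $f$ be an int-amplified endomorphism of a variety $Y$.
\begin{enumerate}
\item $Y$ is of Calabi--Yau type \textup{\cite{Yos26}}.
\item There is a maximal rationally connected (MRC) fibration $Y\dashrightarrow T$ such that $f$ descends to an endomorphism of $T$, and $T$ has a quasi-\'etale cover by an abelian variety \textup{\cite[Theorem 1.7]{Men20}}. This cover can be chosen so that the endomorphism lifts to it \textup{\cite{NZ10}, \cite[Remark 2.9]{Yos21}}.
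\end{enumerate}
\end{thm}

\begin{defn}\label{def:pseudo}
Let $f\colon Y\dashrightarrow Y$ be a dominant rational map of degree $d$. Factor it as $Y\dashrightarrow Y^+\to Y$, where the first map is birational and the second is finite. We call $f$ a \emph{pseudo-endomorphism} if $Y\dashrightarrow Y^+$ is a birational contraction.
\end{defn}

In this case $f_*\colon B(Y)\to B(Y^+)\to B(Y)$ is surjective, hence bijective. So $Y\dashrightarrow Y^+$ contracts no divisor and is an isomorphism in codimension one. Therefore the iterates of $f$ are pseudo-endomorphisms, and $f^*$, $f_*$ and the ramification divisor $R_f$ behave as they do for a finite morphism. From $f_*f^*=d$ we get
\begin{equation}\label{inverse}
f^*f_*D\approx dD\quad\text{for every divisor }D.
\end{equation}

We call a pseudo-endomorphism $f$ \emph{int-amplified} if $d^{-m}f^m_*L\to0$. Then $d^{-m}f^m_*D\to0$ for every divisor $D$. If $Y$ is $\Q$-factorial, the condition says that all eigenvalues of $f^*$ on $N^1(Y)$ have modulus greater than one. For a morphism, this eigenvalue condition is equivalent to the usual definition \cite[Theorem 1.1]{Men20}.

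An int-amplified endomorphism of an arbitrary $Y$ is int-amplified in the present sense. Indeed, we may take $L$ with $f^*L-cL$ ample for some $c>1$. Then $\deg f^m_*L=L\cdot(f^{m*}L)^{\dim Y-1}\leq c^{-m}d^m\deg L$, and \eqref{proj} applies.

\subsection{MMP of canonical bundle formula type}\label{ss:mmp}
We recall a construction from \cite[\S\S3--4]{Yos21}. Let $(X,\Delta)$ be a $\Q$-factorial klt pair with \emph{standard coefficients}, so that $\Delta=\sum(1-1/m_F)F$ with positive integers $m_F$. Let $\rho\colon X\to Z$ be a $(K_X+\Delta)$-Mori fiber space. Then $Z$ is $\Q$-factorial. Every prime $G$ on $Z$ satisfies $\rho^*G=nF$ for a prime $F$, and every vertical prime arises in this way. Put $m_G=nm_F$ and $\Delta_Z=\sum(1-1/m_G)G$. The pair $(Z,\Delta_Z)$ is klt \cite[Proposition 3.8]{Yos21}.

A \emph{step} from $(X,\Delta)$ is either such a map $(X,\Delta)\to(Z,\Delta_Z)$, or a $(K_X+\Delta)$-flip or divisorial contraction with the boundary pushed forward.

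\section{Saturated sets of divisors}

In this section we encode fibrations by sets of divisors. This will allow us to push fibrations forward.

\begin{defn}
A set $\cS$ of primes on $Y$ is \emph{saturated} if the following holds: whenever $D\approx D'$ are effective and $D'$ is supported on $\cS$, then $D$ is supported on $\cS$. For such a set we put
\[
K_\cS=\{u\in K(Y)\mid\ord_Eu\geq0\text{ for all primes }E\notin\cS\}.
\]
\end{defn}

If $u\neq0$ has its poles in $\cS$, then it has its zeros in $\cS$. So $K_\cS$ is a field. It is integrally closed, hence algebraically closed, in $K(Y)$. The empty set and the set of all primes are saturated, with fields $\C$ and $K(Y)$.

Let $\psi\colon Y\dashrightarrow Z$ be a rational contraction and $\cS$ a set of primes on $Z$. If $\psi$ is a morphism or a birational contraction, let $\psi^\sharp\cS$ be the set of primes on $Y$ whose image either belongs to $\cS$ or has codimension at least two. In general, define $\psi^\sharp$ by composition. If $\cS$ is finite, so is $\psi^\sharp\cS$.

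\begin{lem}\label{sharp-lemma}
If $\cS$ is saturated, then $\psi^\sharp\cS$ is saturated, and $K_{\psi^\sharp\cS}$ is the algebraic closure of $K_\cS$ in $K(Y)$.
\end{lem}

\begin{proof}
For a birational contraction, the first assertion follows by applying $\psi_*$, and the two fields have the same definition. So assume that $\psi$ is a morphism, of relative dimension $k$.

Let $D\approx D'$ be effective, with $D'$ supported on $\psi^\sharp\cS$. Then $D$ has no horizontal component. This is clear if $k=0$, and otherwise it follows from $\psi_*(D\cdot L^{k-1})=\psi_*(D'\cdot L^{k-1})=0$. For a vertical prime $E$, the cycle $\psi_*(E\cdot L^k)$ is a positive multiple of $\psi(E)$ if $\psi(E)$ is a divisor, and is zero otherwise. We have $\psi_*(D\cdot L^k)\approx\psi_*(D'\cdot L^k)$, and $\cS$ is saturated. Hence $D$ is supported on $\psi^\sharp\cS$.

Clearly $K_\cS\subset K_{\psi^\sharp\cS}$. An element $u\in K_{\psi^\sharp\cS}$ is regular on the generic fiber of $\psi$, so it is algebraic over $K(Z)$. For a prime $G\notin\cS$, it is regular over the generic point of $G$, so it is integral over $\cO_{Z,G}$ by properness. Thus its minimal polynomial over $K(Z)$ has coefficients in $K_\cS$.
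\end{proof}

\begin{lem}\label{forward}
Let $f$ be a pseudo-endomorphism of $Y$ and $\cS$ a saturated set. Then $f(\cS)=\{f(E)\mid E\in\cS\}$ is saturated and $f^\sharp f(\cS)=\cS$. In particular, $K_\cS$ is the algebraic closure of $f^*K_{f(\cS)}$ in $K(Y)$.
\end{lem}

\begin{proof}
For $E\in\cS$, the divisor $f^*f_*E$ is supported on $\cS$ by \eqref{inverse}. Hence $f^\sharp f(\cS)=\cS$. Suppose that $D\approx D'$ are effective and that $D'$ is supported on $f(\cS)$. Then $f^*D\approx f^*D'$, so $f^*D$ is supported on $\cS$, and $D$ is supported on $f(\cS)$. The last assertion follows from Lemma \ref{sharp-lemma}.
\end{proof}

The next lemma is modeled on Nakayama's treatment of negative curves \cite{Nak02}.

\begin{lem}\label{finite}
Let $f$ be an int-amplified pseudo-endomorphism of $Y$ and $\cE$ a finite saturated set. For every $E\in\cE$ there are integers $j\geq1$ and $r\geq2$ with $f^{j*}E=rE$.
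\end{lem}

\begin{proof}
Suppose that the forward orbit of $E$ is infinite. By Lemma \ref{forward}, all components of $f^{m*}(f^m(E))$ lie in $\cE$, and they have infinite forward orbits. An infinite orbit passes at most once through each component of $R_f$. So the coefficients of $f^{m*}(f^m(E))$ are bounded by a constant $C$ independent of $m$. Pushing forward gives
\[
f^m(E)\leq C\sum_{E'\in\cE}d^{-m}f^m_*E'.
\]
The degree of the right side tends to zero, which is impossible.

Thus $f^{m+i}(E)=f^m(E)$ for some $m\geq0$ and $i\geq1$. Since $f_*$ is injective on $B(Y)$, the class of $f^i_*E$ is a positive multiple of that of $E$. By \eqref{inverse}, the same holds for $f^{il*}E$ for every $l\geq0$. So the components of all these divisors form a subset of $\cE$ which is stable under taking preimages by $f^i$. Distinct primes have disjoint nonempty sets of preimages, so taking preimages permutes this finite set. Hence $f^{j*}E=rE$ for some $j$ and $r$. Finally $r^{-l}E=d^{-jl}f^{jl}_*E\to0$, so $r\geq2$.
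\end{proof}

\section{Conormal sheaves of rational contractions}

In this section $f$ is an int-amplified pseudo-endomorphism of $Y$ of degree $d$.

Let $K\subset K(Y)$ be a subfield of transcendence degree $s\geq1$ over $\C$. A \emph{top form} of $K$ is a nonzero element $\omega\in\Omega^s_{K/\C}$. We view it as a rational section of the reflexive sheaf $\Omega^{[s]}_Y$ and write $\dv_Y\omega=\sum(\ord_E\omega)E$ for its divisor. The saturated rank one subsheaf of $\Omega^{[s]}_Y$ spanned by $\omega$ is isomorphic to $\cO_Y(\dv_Y\omega)$.

\begin{lem}\label{order}
If $E$ is horizontal over $K$, then $\ord_E\omega=0$. If $E$ is vertical, then it dominates a prime $G$ on some model of $K$, say with multiplicity $e$, and
\[
\ord_E\omega+1=e(\ord_G\omega+1).
\]
\end{lem}

\begin{proof}
In the first case $K$ embeds in $K(E)$, so $\omega$ is regular along $E$ and restricts to a nonzero form on $E$. In the second case, $G$ exists because a nontrivial restriction of a divisorial valuation is divisorial. Up to a unit along $G$ we have
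\[
\omega=t^b\,\frac{dt}{t}\wedge du_2\wedge\dots\wedge du_s.
\]
Here $t$ is a uniformizer, $b=\ord_G\omega+1$, and the $u_i$ restrict to a transcendence basis of $K(G)$. The form $t^{-b}\omega$ has a logarithmic pole along $E$ with nonzero residue. So $\ord_E\omega=eb-1$.
\end{proof}

In particular, $\ord_E\omega+1$ is multiplied by the ramification index when we pass from a vertical prime to a prime dominating it. For a prime $E$ on $Y$, put
\[
a_m(E)=d^{-m}\sum_{f^m(E')=E}[K(E'):K(E)].
\]
Then $0<a_m(E)\leq1$, with $a_m(E)=1$ exactly when $f^m$ is unramified over $E$. The sequence $a_m(E)$ is non-increasing. By Lemma \ref{finite}, it tends to zero if $E$ belongs to a finite saturated set.

Now fix a rational contraction $\psi\colon Y\dashrightarrow Z$ with $s=\dim Z\geq1$. Let $\cS_0$ be obtained by applying $\psi^\sharp$ to the set of all primes on $Z$, and put
\[
\cS_k=f^k(\cS_0),\qquad K_k=K_{\cS_k}\qquad(k\geq0).
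\]
By Lemmas \ref{sharp-lemma} and \ref{forward}, $K_0$ is the algebraic closure of $K(Z)$ in $K(Y)$, and $K_k$ is that of $f^*K_{k+1}$. Choose a top form $\omega_k$ of $K_k$ and put $N_k=\dv_Y\omega_k$.

\begin{lem}\label{lower}
The numbers $\deg N_k$ are bounded from below.
\end{lem}

\begin{proof}
The forms $f^{k*}\omega_k$ and $\omega_0$ are proportional. By Lemma \ref{order},
\[
N_0\sim\dv_Y(f^{k*}\omega_k)\leq f^{k*}N_k+R_{f^k}.
\]
Thus $N_0-K_Y\preceq f^{k*}(N_k-K_Y)$. Pushing forward gives
\[
d^{-k}f^k_*(N_0-K_Y)\preceq N_k-K_Y,
\]
and the left side tends to zero.
\end{proof}

The following proposition takes the place of equivariance.

\begin{prop}\label{key}
Let $\omega$ be a top form of $K(Z)$. Then
\[
\Theta_m:=\sum_{E\text{ vertical over }Z}\bigl(\ord_E\omega+1-a_m(E)\bigr)E\ \longrightarrow\ 0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{order}, $\Theta_m=d^{-m}f^m_*\dv_Y(f^{m*}\omega)$. So it suffices to find an integer $a$ such that
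\begin{equation}\label{sandwich}
-aL\preceq\dv_Y(f^{m*}\omega)\preceq aL\quad\text{for all }m\geq0.
\end{equation}
The upper bound holds as soon as $\Omega^{[s]}_Y$ embeds in a direct sum of copies of $\cO_Y(aL)$.

We turn to the lower bound. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL10}, the saturated subsheaves of a fixed torsion-free sheaf with degree bounded from below form a bounded family. By Lemma \ref{lower}, this applies to the subsheaves $\cO_Y(N_k)\subset\Omega_Y^{[s]}$. So for $a$ large, the space
\[
U=H^0(Y,\Omega^{[s]}_Y(aL))\subset\Omega^s_{K(Y)/\C}
\]
contains, for every $k\geq0$, a nonzero form $\sigma_k$ which is proportional to $\omega_k$ over $K(Y)$.

Let $\P(U)$ be the space of lines in $U$, and put
\[
P_m=\{[\sigma]\in\P(U)\mid f^{m*}\sigma\in K(Y)\cdot\sigma'\text{ for some }[\sigma']\in\P(U)\}.
\]
The proportionality of $f^{m*}\sigma$ and $\sigma'$ is the vanishing of an expression which is $\C$-bilinear in $\sigma$ and $\sigma'$. Hence $P_m$ is the projection of a closed subset of $\P(U)\times\P(U)$, and is closed. By Noetherianity there is a $k$ with
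\[
P_0\cap\dots\cap P_k=\bigcap_{m\geq0}P_m.
\]
For $m\leq k$, the form $f^{m*}\sigma_k$ is proportional to $\sigma_{k-m}$. So $[\sigma_k]$ lies in the left side, and therefore in every $P_m$. Since $f^{m*}\omega$ is proportional to $f^{(m+k)*}\sigma_k$, it is proportional to a nonzero element of $U$. This is the lower bound in \eqref{sandwich}.
\end{proof}

For Mori fiber spaces we can say more.

\begin{lem}\label{periodic}
Suppose that $\psi\colon Y\to Z$ is a fiber space whose general fiber is of Fano type. Then $f^{j*}K(Z)\subset K(Z)$ for some $j\geq1$.
\end{lem}

\begin{proof}
Here $K_0=K(Z)$, and $\cS_0$ is the set of vertical primes. Let $\cT_k\subset T_Y$ be the saturated subsheaf of derivations which kill $K_k$. Its determinant is $\cO_Y(N_k-K_Y)$. By Lemma \ref{lower} and Grothendieck's lemma, the quotients $T_Y/\cT_k$ are points of a finite union of projective Quot schemes. We show that these points are isolated by showing that $\mathrm{Hom}(\cT_k,T_Y/\cT_k)=0$.

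Let $\eta$ be such a homomorphism and let $u\in K_k$. Then $du\circ\eta$ is an element of $\Omega^1_{K(Y)/K_k}$. For a prime $E\notin\cS_k$, the ring $\cO_{Y,E}$ contains $K_k$, and $\Omega^1_{\cO_{Y,E}/K_k}$ is the dual of the stalk of $\cT_k$. So $du\circ\eta$ is regular along $E$. Its pull-back by $f^k$ is an element of $\Omega^1_{K(Y)/K(Z)}$ which is regular along every horizontal prime. It therefore gives a reflexive $1$-form on a general fiber of $\psi$. Rationally connected varieties of klt type carry no nonzero reflexive $1$-forms \cite[Theorem 5.1]{GKKP11}. Hence $du\circ\eta=0$ for all $u\in K_k$, and $\eta=0$.

It follows that there are only finitely many sheaves $\cT_k$. The field $K_k$ is the field of constants of $\cT_k$, so $K_k=K_{k+j}$ for some $k\geq0$ and $j\geq1$. Applying $f^{k*}$ and taking algebraic closures gives $K_0=K_j$. Thus $f^{j*}K_0=f^{j*}K_j\subset K_0$.
\end{proof}

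\section{Regularization of pseudo-endomorphisms}

In this section we prove Theorem \ref{reg}. The induction requires a version for $f$-pairs in the sense of \cite[Definition 3.1]{Yos21}. Theorem \ref{reg} is the case $\Delta=0$.

\begin{thm}[Theorem \ref{reg}]\label{reg'}
Let $(Y,\Delta)$ be a $\Q$-factorial klt pair with standard coefficients. Let $f$ be an int-amplified pseudo-endomorphism of $Y$ such that $R_\Delta:=R_f+\Delta-f^*\Delta$ is effective. Then an iterate of $f$ is an int-amplified endomorphism.
\end{thm}

\begin{proof}
It suffices to show that an iterate is a morphism. We use induction on $\dim Y$ and replace $f$ by iterates freely. Write $\Delta=\sum(1-1/m_E)E$. If $f$ has ramification index $e$ along $E$, then
\begin{equation}\label{pair}
\ord_ER_\Delta=e/m_{f(E)}-1/m_E .
\end{equation}

\emph{Case 1: $K_Y+\Delta$ is pseudo-effective.} In $N^1(Y)$ we have
\[
-(K_Y+\Delta)=\sum_{m\geq1}(f^*)^{-m}R_\Delta.
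\]
Hence $R_\Delta=0$ and $K_Y+\Delta\sim_\Q0$. Apply \cite[Corollary 3.6]{GKP16} to the index one cover. We obtain a finite cover $\nu\colon Y'=A\times Z\to Y$ with ramification index $m_E$ at every prime over $E$, for every $E$. Here $A$ is an abelian variety, $Z$ is canonical with $K_Z\sim0$, and all quasi-\'etale covers of $Z$ have irregularity zero. We claim that $Z$ is a point. Suppose not.

Let $\nu_m\colon Y'_m\to Y$ be a normalized component of the pull-back of $\nu$ by $f^m$. Let $h_m\colon Y'_m\dashrightarrow Y'$ be the induced map. Its degree $d_m$ is at least $d^m/\deg\nu$. By \eqref{pair} and Abhyankar's lemma, $h_m$ is finite and \'etale in codimension one, and $\nu_m$ is \'etale over $Y_{\rm sm}\setminus\mathrm{Supp}\,\Delta$. The fundamental group of this open set is finitely generated, so the $\nu_m$ fall into finitely many isomorphism classes. Hence there is an integer $a$ such that $T_{Y'_m}(a\nu_m^*L)$ is globally generated for all $m$.

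Choose a section of this sheaf with nonzero component in the pull-back of $T_Z$. The product of the conjugates of this component over $K(Y')$ is a nonzero section of the reflexive sheaf
\[
\bigl(\mathrm{Sym}^{[d_m]}\mathrm{pr}_Z^*T_Z\bigr)(a\,h_{m*}\nu_m^*L).
\]
Since $\nu_*h_{m*}\nu_m^*L=(\deg\nu_m)f^m_*L$, the twisting divisor has degree $o(d_m)$. Use \eqref{proj} and restrict to a general copy of $Z$. We get nonzero sections of $(\mathrm{Sym}^{[d_m]}T_Z)(j_mH)$ for a fixed ample divisor $H$, with $j_m/d_m\to0$. This says that $T_Z$ is pseudo-effective. But a positive-dimensional klt variety with numerically trivial canonical class and pseudo-effective tangent sheaf has a quasi-\'etale cover of positive irregularity (\cite{HP19}, \cite[Theorem 1.2]{Gac22}). This contradiction proves the claim.

So $Y$ is a finite image of an abelian variety, and every big divisor on $Y$ is ample. Thus $f^*L$ is ample on $Y$. It is the strict transform of an ample divisor on $Y^+$, so $Y\cong Y^+$ and $f$ is a morphism.

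\emph{Case 2: $K_Y+\Delta$ is not pseudo-effective.} By \cite{BCHM10} there is an MMP
\[
Y=Y_0\dashrightarrow\dots\dashrightarrow Y_r\xrightarrow{\ \rho\ }Z
\]
which ends with a Mori fiber space. The primes contracted by $Y\dashrightarrow Y_r$ form a finite saturated set by Lemma \ref{sharp-lemma}. By Lemma \ref{finite}, we may assume that each of them is its own unique preimage. Then $f$ is an int-amplified pseudo-endomorphism of every $Y_i$, and $R_\Delta$ remains effective there. By Lemma \ref{periodic}, we may assume that $f$ induces a dominant map $g\colon Z\dashrightarrow Z$.

We check that the induction hypothesis applies to $g$ and the pair $(Z,\Delta_Z)$ of \S\ref{ss:mmp}. The variety $Y_r^+$ maps onto $Z^+$. So every prime on $Z^+$ is dominated by a prime on $Y_r^+$, which is a vertical prime on $Y_r$. It is therefore a prime on $Z$, and $g$ is a pseudo-endomorphism. It is int-amplified because $\rho^*g^*=f^*\rho^*$.

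Let $G$ be a prime on $Z$, and write $\rho^*G=nE$ and $\rho^*g(G)=n'f(E)$. Let $b$ and $e$ be the ramification indices of $g$ along $G$ and of $f$ along $E$. Then $bn=en'$. As in \cite[Proposition 3.9]{Yos21}, \eqref{pair} gives
\[
bm_G=bnm_E=en'm_E\geq n'm_{f(E)}=m_{g(G)}.
\]
So $R_{\Delta_Z}\geq0$, and we may assume that $g$ is a morphism.

We now go back along the MMP. Let $c\colon Y_i\to T$ be $\rho$ or one of the divisorial contractions, and suppose that $f$ induces a finite endomorphism of $T$. The composite $Y_i^+\dashrightarrow Y_i\to T$ of the small map with $c$ becomes a morphism after composing with this finite endomorphism. So it is a morphism, by normality.

Let $H^+$ be an ample divisor on $Y_i^+$. Its strict transform $H$ on $Y_i$ is movable. It is therefore $c$-nef, because the contracted curves cover a divisor. If $H$ were numerically $c$-trivial, then $H$ and $H^+$ would be pulled back from $T$. This is impossible, since $Y_i^+\to T$ is not finite. So $H$ is $c$-ample. Hence $Y_i\cong Y_i^+$, and $f$ is a morphism on $Y_i$.

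Finally, let $Y_i\dashrightarrow Y_{i+1}$ be a flip over $T$, and suppose that $f$ is a morphism on $Y_{i+1}$. Since $Y_i$ is of Fano type over $T$, so is $Y_{i+1}$. Thus $Y_{i+1}\dashrightarrow Y_i$ is a $(K_{Y_{i+1}}+\Gamma)$-flip for some klt pair $(Y_{i+1},\Gamma)$. By the theorem of Meng--Zhang (\cite{MZ20}, see \cite[Theorem 2.7]{Yos21}), such a flip is equivariant for an iterate of an int-amplified endomorphism. So an iterate of $f$ is a morphism on $Y_i$. This completes the induction.
\end{proof}

\section{Critical divisors}

It is convenient to weaken the hypothesis of Theorem \ref{main} so that it passes to small $\Q$-factorializations.

\begin{defn}\label{def:dom}
A variety $X$ is \emph{dominated} if there is a composite
\[
\pi\colon Y\longrightarrow X_0\dashrightarrow X
\]
of a surjective morphism and a birational contraction, where $Y$ has an int-amplified endomorphism $f$. Given such data, a prime $F$ on $X$ is \emph{critical} if, for some $m\geq0$, a prime on $Y$ dominates $F$ with multiplicity at least two with respect to $\pi\circ f^m$.
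\end{defn}

If this condition on $F$ holds for one $m$, then it holds for all larger $m$.

\begin{lem}\label{cover}
Let $X$ be dominated by $Y$, and let $X'\to X$ be a quasi-\'etale cover. Then there is a finite surjective morphism $Y'\to Y$ such that
\begin{enumerate}
\item $Y'$ has an int-amplified endomorphism,
\item $K(X)\subset K(X')\subset K(Y')$, and
\item $Y'$ has an MRC fibration onto an abelian variety.
\end{enumerate}
In particular, $Y'$ dominates both $X$ and $X'$.
\end{lem}

\begin{proof}
By Lemmas \ref{sharp-lemma} and \ref{finite}, we may assume that every prime in $\pi^\sharp\emptyset$ is its own unique preimage under $f$. Let $Y^\circ$ be the complement of these primes in $Y_{\rm sm}$. Let $Y_0$ be the normalization of $Y$ in a compositum of $K(Y)$ and $K(X')$ over $K(X)$. By purity, $Y_0\to Y$ is \'etale over $Y^\circ$.

Inductively, let $Y_m\to Y$ be a normalized component of the pull-back of $Y_{m-1}\to Y$ by $f$. These covers have bounded degree and are \'etale over $Y^\circ$. So $Y_m\cong Y_{m+j}$ over $Y$ for some $m$ and $j\geq1$. (This pigeonhole argument is standard; see for instance \cite[\S2]{JL26}.) The projection $Y_{m+j}\to Y_m$ is then a lift of $f^j$, hence int-amplified. So $Y_m\to Y_0\to Y$ satisfies (1) and (2).

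Let $Y_m\dashrightarrow T$ and the abelian cover $A_T\to T$ be as in Theorem \ref{known}(2). The endomorphism of $Y_m$ lifts to the normalization $Y'$ of $Y_m$ in the field $K(Y_m)\otimes_{K(T)}K(A_T)$, and $Y'$ satisfies (1)--(3). It maps onto the normalization of $X_0$ in $K(X')$, of which $X'$ is a birational contraction.
\end{proof}

\begin{lem}\label{albanese}
If $X$ is dominated and of klt type, then its Albanese morphism is a fiber space.
\end{lem}

\begin{proof}
By Lemma \ref{cover}, we may assume that $Y$ has an MRC fibration onto an abelian variety $A_Y$. The map $Y\dashrightarrow\Alb(X)$ factors through a morphism $A_Y\to\Alb(X)$. So the image of $X$ is a translate of an abelian subvariety, and hence is all of $\Alb(X)$. The finite part of the Stein factorization of $X\to\Alb(X)$ is dominated by that of $A_Y\to\Alb(X)$, which is an isogeny. So it is an isogeny too, and hence an isomorphism by the universal property.
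\end{proof}

For the rest of this section, $X$ is $\Q$-factorial, klt and dominated, with data as in Definition \ref{def:dom}. We assume that $X$ has \emph{maximal irregularity}, that is, $q(X')=q(X)$ for every quasi-\'etale cover $X'\to X$. Let
\[
\cC\subset N^1(X)
\]
be the closure of the convex cone generated by the critical primes and the subspace $\alb_X^*N^1(\Alb(X))$. Our aim is to show that $\cC$ contains the ample cone.

Let $\phi\colon(X,0)\dashrightarrow(Z,\Delta_Z)$ be a composite of steps in the sense of \S\ref{ss:mmp}, possibly the empty one. Write $\Delta_Z=\sum(1-1/m_G)G$ and $\cE=\phi^\sharp\emptyset$. Let $\phi^*$ be the composite of the pull-backs by the steps, where pull-back by a flip means strict transform. The following properties are immediate for one step and follow in general by induction.
\begin{enumerate}
\item[(a)] $K(Z)$ is algebraically closed in $K(X)$.
\item[(b)] Each prime $G$ on $Z$ is dominated by exactly one prime $G_X\notin\cE$, and the multiplicity is $m_G$. Every prime outside $\cE$ which is vertical over $Z$ is of this form.
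\item[(c)] The divisor $\phi^*G-m_GG_X$ is effective and supported on $\cE$.
\item[(d)] The map $N^1(Z)\to N^1(X)/\langle\cE\rangle$ induced by $\phi^*$ is injective.
\end{enumerate}
Each member of $\cE$ is dominated by a member of the finite saturated set $\pi^\sharp\cE$. So Lemma \ref{finite} gives one more property.
\begin{enumerate}
\item[(e)] Every member of $\cE$ is critical.
\end{enumerate}

\begin{prop}\label{limit}
The class $-(K_Z+\Delta_Z)$ is pseudo-effective, and its pull-back by $\phi$ lies in $\cC$.
\end{prop}

\begin{proof}
We may assume that $\dim Z>0$. Put $k=\dim Y-\dim X$. Define $\tau\colon B(Y)\to N^1(X)$ by intersecting with $L^k$ and pushing forward, first to $X_0$ and then to $X$. It sends effective classes to effective classes.

If $E$ dominates a prime $F$ on $X$ with multiplicity $e_E$, then $\tau(E)=\delta_EF$, where $\delta_E>0$ is the degree of a general fiber of $E$ over $F$. All other primes which are vertical over $X$ are killed by $\tau$. Let $\delta$ be the degree of a general fiber of $Y\to X_0$. Flatness over the generic point of $F$ gives $\sum_Ee_E\delta_E=\delta$, where $E$ runs over the primes dominating $F$. With the same range of summation, put
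\[
b_m(F)=1-\frac1\delta\sum_E\delta_Ea_m(E)=\frac1\delta\sum_E\delta_E\bigl(e_E-a_m(E)\bigr)\geq0 .
\]
If $b_m(F)>0$, then $F$ is critical. For fixed $m$ there are only finitely many such $F$.

Let $\omega$ be a top form of $K(Z)$ and take $K_Z=\dv_Z\omega$. Apply Proposition \ref{key} to $\psi=\phi\circ\pi$. Since the pseudo-effective cone of $X$ contains no line, $\tau(\Theta_m)$ tends to zero in $N^1(X)$. By Lemma \ref{order}, (b) and (c), we have modulo $\langle\cE\rangle$
\[
\frac1\delta\tau(\Theta_m)=\sum_G\bigl(m_G(\ord_G\omega+1)-1+b_m(G_X)\bigr)G_X=\phi^*(K_Z+\Delta_Z+\Lambda_m),
\]
where $\Lambda_m=\sum_Gm_G^{-1}b_m(G_X)\,G\geq0$. By (d), $\Lambda_m$ tends to $-(K_Z+\Delta_Z)$ in $N^1(Z)$. By (c) and (e), $\phi^*\Lambda_m\in\cC$.
\end{proof}

\begin{prop}\label{bottom}
If $K_Z+\Delta_Z$ is pseudo-effective, then $\phi^*H\in\cC$ for every effective divisor $H$ on $Z$.
\end{prop}

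\begin{proof}
We may assume that $\dim Z>0$. By Proposition \ref{limit}, $K_Z+\Delta_Z\equiv0$, so $K_Z+\Delta_Z\sim_\Q0$. The next claim holds for every $Y$ which dominates $X$.

\begin{claim}\label{unram}
Every prime $E$ on $Y$ which is vertical over $Z$ dominates some $G_X$ with multiplicity one.
\end{claim}

\begin{proof}[Proof of the claim]
Take a top form $\omega$ of $K(Z)$ and write $\dv_Z\omega+\Delta_Z=\frac1l\dv h$ with $h\in K(Z)$. For $E$ vertical over $Z$, put
\[
\alpha(E)=\ord_E\omega+1-\tfrac1l\ord_Eh .
\]
By Lemma \ref{order}, this is the log discrepancy of the valuation $\ord_E|_{K(Z)}$ with respect to the klt pair $(Z,\Delta_Z)$. So $\alpha(E)>0$. Proposition \ref{key} gives
\[
\sum_{E\text{ vertical over }Z}\bigl(\alpha(E)-a_m(E)\bigr)\deg E\ \longrightarrow\ 0 .
\]
If $E\notin\pi^\sharp\cE$, then $E$ dominates some $G_X$ with a multiplicity $e_E$, and $\alpha(E)=e_E$. Its term is at least $(e_E-1)\deg E\geq0$. If $E$ lies in the finite saturated set $\pi^\sharp\cE$, then its term tends to $\alpha(E)\deg E>0$. So the second case does not occur, and $e_E=1$ in the first.
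\end{proof}

In particular, no member of $\cE$ is vertical over $Z$. Let $Z'\to Z$ be the index one cover of $(Z,\Delta_Z)$. It has ramification index $m_G$ over each $G$, and $Z'$ is canonical with $K_{Z'}\sim0$. By (b) and Abhyankar's lemma, the normalization $X'$ of $X$ in $K(X)\otimes_{K(Z)}K(Z')$ is quasi-\'etale over $X$. Take $Y'$ as in Lemma \ref{cover}, with MRC fibration $Y'\dashrightarrow A'$ onto an abelian variety.

Since $Z'$ is not uniruled, $K(Z')\subset K(A')$. A generator of $H^0(Z',K_{Z'})$ pulls back to a regular form on $A'$, which is translation invariant. So the general fibers of $A'\dashrightarrow Z'$ are unions of translates of an abelian subvariety. Thus the algebraic closure of $K(Z')$ in $K(A')$ is $K(A'')$ for a quotient abelian variety $A''$ of $A'$. Let $Z''$ be the normalization of $Z$ in $K(A'')$. Let $X''$ be the normalization of $X$ in $K(X)\otimes_{K(Z)}K(A'')$, which by (a) is a subfield of $K(Y')$.

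Let $G''$ be a prime on $Z''$ over $G$. Since the tensor product is a field, there is a prime on $X''$ which dominates both $G''$ and $G_X$. It is in turn dominated by a prime on $Y'$. By Claim \ref{unram} for $Y'$, the ramification index of $G''$ over $G$ divides $m_G$. Hence $Z''\to Z'$ is quasi-\'etale, and so is $X''\to X$.

Therefore $Z''$ is canonical with $K_{Z''}\sim0$. The birational map $Z''\dashrightarrow A''$ is a crepant morphism onto a smooth variety, and hence an isomorphism. We obtain a morphism $p\colon X''\to A''=Z''$.

Write $H=\sum h_GG$ and put $H_X=\sum h_Gm_GG_X$. Comparing coefficients, we see that the pull-back of $H_X$ to $X''$ equals $p^*H''$, where $H''$ is the pull-back of $H$ to $Z''$. By maximal irregularity, $\Alb(X'')\to\Alb(X)$ is an isogeny. So the class of $H_X$ lies in $\alb_X^*N^1(\Alb(X))$. By (c) and (e), $\phi^*H\in\cC$.
\end{proof}

\begin{thm}\label{ample}
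There is an effective divisor on $X$ which is supported on critical primes and is ample over $\Alb(X)$.
\end{thm}

\begin{proof}
We show by induction on $\dim Z$ that $\phi^*H\in\cC$ for every $\phi$ as above and every nef class $H$ on $Z$. As $\cC$ is closed, we may assume that $H$ is an effective ample divisor. By Proposition \ref{bottom}, we may also assume that $K_Z+\Delta_Z$ is not pseudo-effective.

Run the $(K_Z+\Delta_Z)$-MMP with scaling of $H$ \cite{BCHM10}. It gives a birational contraction $\sigma\colon Z\dashrightarrow Z'$ and a Mori fiber space $\rho\colon Z'\to Z_1$. Let $t>0$ be the final value of the scaling parameter. All birational steps are $(K_Z+\Delta_Z+tH)$-non-positive, so
\[
K_Z+\Delta_Z+tH\equiv\sigma^*\rho^*H_1+F,
\]
where $H_1$ is nef on $Z_1$ and $F$ is effective and $\sigma$-exceptional. Put $\phi_1=\rho\circ\sigma\circ\phi$. Then
\[
t\,\phi^*H\equiv\phi_1^*H_1+\phi^*F-\phi^*(K_Z+\Delta_Z).
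\]
The first term lies in $\cC$ by induction. The second is effective and supported on $\phi_1^\sharp\emptyset$, so it lies in $\cC$ by (e). The class $-\phi^*(K_Z+\Delta_Z)$ lies in $\cC$ by Proposition \ref{limit}. This completes the induction.

Taking $\phi=\mathrm{id}$, we see that $\cC$ contains the ample cone. A convex set and its closure have the same interior. So an ample class is the sum of an effective real combination of critical primes and a class from $\Alb(X)$. It remains to approximate the coefficients by rational numbers.
\end{proof}

\section{Proof of the main theorem}

We first turn Theorem \ref{ample} into a log Fano boundary. As in \cite{Yos21}, boundaries are pushed forward by the method of Fujino--Gongyo \cite[Lemma 1.1]{FG12}.

\begin{prop}\label{fano}
Let $X$ be $\Q$-factorial, klt and dominated, and of maximal irregularity. Then $X$ is of Fano type over $A=\Alb(X)$.
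\end{prop}

\begin{proof}
Let $P$ be the divisor given by Theorem \ref{ample}. Choose one $m$ which shows that all components of $P$ are critical. Let $Y\to V_0\to X_0$ be the Stein factorization of $Y\xrightarrow{f^m}Y\to X_0$. By Theorem \ref{known}(1), we can take $V$, $B_V$ and $M_V$ as in Theorem \ref{cbf}, such that the generically finite map $\nu\colon V\to X$ is a morphism. Let $r$ be its degree and let $R=K_V-\nu^*K_X$ be its relative canonical divisor.

Suppose that a prime $F'$ on $V$ dominates a prime on $X$, with multiplicity $e'$. Then $F'$ is a prime on $V_0$, so it is dominated by some prime on $Y$. If $e$ is the multiplicity of any such prime over $F'$, then
\[
\ord_{F'}(R+B_V)\geq(e'-1)+(1-1/e).
\]
This is non-negative, and it is positive if $ee'\geq2$. Hence $\Xi_0=\frac1r\nu_*(R+B_V)$ is effective, and its support contains that of $P$. After scaling $P$ we may assume that $P\leq\Xi_0$.

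Choose an ample divisor $H$ on $X$ such that $H-P$ is pulled back from $A$. Fix a rational number $0<\epsilon<1$ such that $\frac{1-\epsilon}2H-\epsilon K_X$ is ample.

The divisor $M_V+\frac12\nu^*H$ is nef and big. So there is an effective divisor $N$ with the following property. For all large $j$,
\[
M_V+\tfrac12\nu^*H\sim_\Q H_j+\tfrac1jN,
\]
where $H_j$ is effective and ample, and $B_V+H_j$ has simple normal crossing support and coefficients at most one. Put
\[
T=R+B_V+H_j+\tfrac1jN,\qquad\Xi=\tfrac1r\nu_*T\geq\Xi_0 .
\]
For some $h\in K(V)$ and $l\geq1$ we have
\[
T=\nu^*(\tfrac12H-K_X)+\tfrac1l\dv h,\qquad\Xi=\tfrac12H-K_X+\tfrac1{lr}\dv(\mathrm{Nm}\,h).
\]
Let $v$ be a divisorial valuation of $K(X)$, with log discrepancy $a_X(v)>0$. By the formula for the valuation of a norm, $v(\Xi)$ is a weighted average of the numbers $v'(T)$, where $v'$ runs over the extensions of $v$ to $K(V)$.

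The log discrepancy of $v'$ with respect to $(V,B_V+H_j)$ is
\[
a_X(v)-v'(R+B_V+H_j),
\]
and it is non-negative. Choose an effective divisor $N_X$ on $X$ with $N\leq\nu^*N_X$. Since $X$ is klt, there is a constant $C$ with $v(N_X)\leq Ca_X(v)$ for all $v$. Therefore
\[
v(\Xi)\leq(1+C/j)\,a_X(v).
\]
Take $j$ so large that $(1-\epsilon)(1+C/j)<1$, and put $\Gamma=(1-\epsilon)(\Xi-P)\geq0$. Then $(X,\Gamma)$ is klt, and
\[
-(K_X+\Gamma)\equiv_A\tfrac{1-\epsilon}2H-\epsilon K_X
\]
is ample over $A$.
\end{proof}

\begin{thm}[Theorem \ref{main}, Theorem \ref{canonical}]\label{main'}
Let $X$ be a dominated variety of klt type. Then there is a quasi-\'etale Galois cover $\mu\colon\tX\to X$ with the following properties.
\begin{enumerate}
\item The Albanese morphism $\tX\to A$ is a fiber space, and $\tX$ is of Fano type over $A$.
\item Every quasi-\'etale cover of $X$ with property (1) factors through $\mu$.
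\item $\deg\mu\leq\gamma(\dim A)$.
\item Every surjective endomorphism of $X$ lifts to $\tX$, and the lift descends to $A$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{cover} and \ref{albanese}, every quasi-\'etale cover of $X$ is dominated and has irregularity at most $\dim X$. Choose a Galois quasi-\'etale cover $X'\to X$ of largest irregularity, with group $G'$. Let $G_0$ be the kernel of the action of $G'$ on $H^1(\cO_{X'})$, and put $\tX=X'/G_0$. Then $q(\tX)=q(X')$.

A small $\Q$-factorialization of $\tX$ is klt, dominated and of maximal irregularity, and it has the same Albanese variety $A$. It is of Fano type over $A$ by Proposition \ref{fano}, and hence so is $\tX$. Together with Lemma \ref{albanese}, this proves (1). The group $G'/G_0$ acts faithfully on $H^1(\cO_A)$, so it acts faithfully on $A$ modulo translations. This proves (3).

Let $X_1\to X$ be a quasi-\'etale cover of largest irregularity. Enlarging $X'$ does not change $\tX$, so we may assume that $X_1=X'/G_1$. Then $G_1\subset G_0$, so $X_1\to X$ factors through $\mu$. To prove (2), it remains to see that a cover $X_1$ with property (1) has largest irregularity. Let $X_2\to X_1$ be a quasi-\'etale cover. The components of a general fiber of $X_2\to\Alb(X_1)$ are of Fano type, hence rationally connected. They are contracted by the surjective Albanese morphism of $X_2$, so $q(X_2)\leq q(X_1)$.

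For (4), take a normalized component of the pull-back of $\mu$ by the given endomorphism. It is a quasi-\'etale cover of $X$ of degree at most $\deg\mu$. It maps onto $\tX$, so it has largest irregularity. By the previous paragraph it is isomorphic to $\tX$ over $X$. This gives the lift, which descends to $A$ by the universal property.
\end{proof}

\begin{eg}\label{sharp}
Let $G$ be a finite group of origin-preserving automorphisms of an abelian variety $A$, and let $G$ permute the coordinates of $\P=\P(\C[G])$. The diagonal action on $A\times\P$ is free in codimension one. It commutes with the int-amplified endomorphism which is multiplication by $2$ on $A$ and squares the coordinates on $\P$. So $X=(A\times\P)/G$ is $\Q$-factorial and klt, and has an int-amplified endomorphism. The cover $A\times\P$ has property (1), and $G$ acts faithfully on $H^1(\cO_{A\times\P})$. Hence $\tX=A\times\P$ and $\deg\mu=|G|$. Thus the bound in (3) is optimal, even in the setting of Theorem \ref{yos}.
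\end{eg}

\begin{cor}[Corollary \ref{cor}]\label{cor'}
Let $X$ be a dominated variety of klt type. If the \'etale fundamental group of $X_{\rm sm}$ is finite, for example if $X$ is smooth and rationally connected, then $X$ is of Fano type.
\end{cor}

\begin{proof}
If $\dim A>0$, then isogenies of $A$ give connected quasi-\'etale covers of $X$ of arbitrarily large degree. By purity these are \'etale over $X_{\rm sm}$, which contradicts the assumption. So $A$ is a point, and $\tX=X$ by Theorem \ref{main'}(3).
\end{proof}

\end{document}
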